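\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\drift}{\mathrm{drift}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Passing the Ratio $\frac{d-1}{2}$ for the Maximum Weight Independent Set Problem in $d$-Claw Free Graphs for Every $d\geq 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Maximum Weight Independent Set Problem (MWIS) in $d$-claw free graphs contains weighted $(d-1)$-Set Packing. Neuwohner proved that local search with respect to a power of the weight function cannot achieve a ratio below $\frac{d-1}{2}$, even with improvements of logarithmic size, and asked for techniques that pass this threshold. Such techniques have since been found for large $d$. For $d=4$, the threshold was only recently reached, by a $(\frac32+\epsilon)$-approximation of Wang, Yu and Yu.

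We pass the threshold for every $d\geq4$ by giving a deterministic polynomial time $\frac{d-1}{2.0002}$-approximation. For weighted $3$-Set Packing, a refined analysis yields the ratio $1.486$. The algorithm is a local search with improvements of constant size. It maintains a list of solutions, and its potential requires the number of neighbors that a vertex has in a solution to be small on average and to vary across the list. The analysis generates improvements by a randomly stopped growth process.
\end{abstract}

\section{Introduction}
A graph is \emph{$d$-claw free} if no vertex has $d$ pairwise non-adjacent neighbors. Given such a graph $G=(V,E)$ with non-negative rational vertex weights $w$, the Maximum Weight Independent Set Problem (MWIS) asks for an independent set of maximum total weight. Its best known special case is weighted $k$-Set Packing, where we seek a heaviest sub-collection of pairwise disjoint sets in a collection of sets of size at most $k$. Joining two sets by an edge whenever they intersect produces the \emph{conflict graph}, which is $(k+1)$-claw free. We write $k:=d-1$ throughout. For $k\leq2$, the MWIS can be solved in polynomial time \cite{Minty,NT}, so we assume $k\geq3$.

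For unit weights, Hurkens and Schrijver \cite{HS} showed that local improvements of constant size yield the ratio $\frac k2+\epsilon$, and that $\frac k2$ is their limit. With improvements of logarithmic size, Cygan \cite{Cygan} and F\"urer and Yu \cite{FY} obtained $\frac{k+1}{3}+\epsilon$ for unweighted $k$-Set Packing.

For general weights, Berman \cite{Berman} achieved $\frac{k+1}{2}+\epsilon$ by local search on the squared weights. Neuwohner improved this slightly \cite{N21}, and then to $\frac k2+o(1)$ as $k\to\infty$ \cite{Limits}. The latter algorithm runs in polynomial time for set packing and in quasi-polynomial time for the MWIS. The same paper shows that, for any fixed $\alpha$, improvements of $w^\alpha$ of logarithmic size cannot guarantee a ratio below $\frac k2$. It closes by proposing to look for techniques that beat $\frac k2$.

For large $k$, this goal has been met. Neuwohner \cite{N23}, Singer and Thiery \cite{ST} and Taziki and Zenklusen \cite{TZ} lowered the coefficient of $k$ for weighted set packing to about $0.4986$, $0.4621$ and $0.4226$, respectively. Hajiaghayi and Mittal \cite{HM} and Hu et al.\ \cite{Hu} then obtained $(\frac14+o(1))k$, also for the MWIS, where it asymptotically matches the hardness results of \cite{LM,MZ}. Because of their lower order terms, these bounds do not go below $\frac k2$ for small $k$.

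The case $k=3$ has a history of its own. Thiery and Ward \cite{TW} proved the ratio $1.786$, Tong and Xu \cite{TX} reached $1.6908$, and Wang, Yu and Yu \cite{WYY} arrived at $\frac32+\epsilon$, both for weighted $3$-Set Packing and for $4$-claw free graphs. They also show that their framework cannot guarantee less than $\frac32$.

\section{Our Contribution}
We show that $\frac{d-1}{2}$ can be beaten for every $d\geq 4$, by a factor that does not depend on $d$.

\begin{theorem}\label{TheoMain}
For each fixed $d\geq4$, there is a deterministic polynomial time $\frac{d-1}{2.0002}$-approximation algorithm for the MWIS in $d$-claw free graphs.
\end{theorem}

\begin{theorem}\label{TheoThree}
There is a deterministic polynomial time $1.486$-approximation algorithm for weighted $3$-Set Packing.
\end{theorem}

These gains are small. In particular, we fall short of the natural next goal, which is to match the unweighted ratio $\frac{k+1}{3}$ for all $k$. For large $d$, the guarantees of \cite{HM,Hu} are much stronger than Theorem~\ref{TheoMain}.

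Our algorithm \emph{ListImp} keeps a list of independent sets and changes a constant number of vertices of one of them at a time. It maximizes the average weight, minus penalties for violating certain constraints on averages over the list. The lower bounds in \cite{HS,Limits} concern a single solution and do not apply to it.

To explain the constraints, let $A^*$ be an optimum solution and let $A$ be a member of the list. We construct a fractional family of small exchanges that removes each $a\in A$ once and inserts each $u\in A^*$ to an extent of about $\frac{j}{k(j-1)}$, where $j\geq2$ is the number of neighbors of $u$ in $A$. Vertices with $j\leq1$ can be inserted more often. This \emph{rate} equals $\frac2k$ at $j=2$, and for all other $j$ it lies strictly above a decreasing line through that point. We therefore require of every vertex of the graph that
\begin{enumerate}
\item its average number of neighbors in a member of the list is at most slightly more than $2$, and
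\item this number differs from $2$ for a constant fraction of the members.
\end{enumerate}
Together, these conditions push the average rate above $\frac2k$ for each $u\in A^*$ separately. This is why the weights play no role in the analysis. The main difficulty is to show that the exchanges themselves sustain condition (ii), however the graph is connected. We achieve this by growing each exchange in continuous time and stopping at an exponentially distributed time. Once the number of neighbors of a vertex has changed, the growth stops with constant probability before the change can be undone.

Tree-shaped exchanges go back to \cite{HS}, and the closest weighted analysis is that of Wang, Yu and Yu \cite{WYY}, who unfold the graph between $A$ and $A^*$ into trees. Our growth process is a variant of Richardson's model \cite{Rich}. Lowering probabilities until they meet a prescribed value is known as attenuation (see, e.g., \cite{AGM}), and quadratic penalties are a standard device of constrained optimization.

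Section~\ref{SecPrelim} fixes notation, and Section~\ref{SecGrowth} constructs the exchanges. In Section~\ref{SecAlgo}, we present ListImp and prove Theorem~\ref{TheoMain}. Section~\ref{SecThree} contains the proof of Theorem~\ref{TheoThree}, and Section~\ref{SecConcl} concludes.

\section{Preliminaries}\label{SecPrelim}
Let $G=(V,E)$ be $(k+1)$-claw free, let $n:=|V|$, and let $A^*$ be an optimum solution. We may assume that some weight is positive, and we scale the largest weight to $1$. Then $w(A^*)\geq1$ and $w(V)\leq n$.

\begin{definition}[Neighborhood \cite{Berman}]
For $U,W\subseteq V$, let $N(U,W)$ consist of the vertices of $W$ that belong to $U$ or have a neighbor in $U$. We abbreviate $N(\{v\},W)$ by $N(v,W)$.
\end{definition}

If $W$ is independent, then $|N(v,W)|\leq k$ for every $v\in V$.

\begin{definition}[Exchange]
An \emph{exchange} for an independent set $A$ is a pair $(R,X)$ such that $X$ is independent and $N(X,A)\subseteq R\subseteq A$. Its \emph{size} is $|R|+|X|$. It turns $A$ into the independent set $(A\setminus R)\cup X$. For a function $g$ on independent sets, we put
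\[\Delta g(R,X):=g((A\setminus R)\cup X)-g(A).\]
\end{definition}

Since $X$ and $A\setminus R$ are disjoint, $\Delta w(R,X)=w(X)-w(R)$.

\begin{definition}[Test function]
A \emph{test function} at $v\in V$ is a polynomial time computable rational function $g$ on independent sets such that $g(A)$ only depends on $N(v,A)$ and any two values of $g$ differ by at most $k$.
\end{definition}

\begin{notation}
Given a list $(A_1,\dots,A_p)$ of independent sets, a bar denotes the average over the list. For example, $\overline g=\frac1p\sum_{i=1}^p g(A_i)$. The indicator of a statement $S$ is $\one[S]$. Throughout, $\eta\in(0,1)$ is a rational constant that is sufficiently small in terms of $k$. The constants hidden in $O(\eta)$ only depend on $k$.
\end{notation}

\section{The existence of exchanges with prescribed rates}\label{SecGrowth}
In this section, we fix an independent set $A$.

\begin{definition}[Comparison graph]
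A \emph{comparison graph} is a bipartite multigraph $H$ of maximum degree at most $k$ whose sides are disjoint copies of $A$ and $A^*$, and in which $a\in A$ and $u\in A^*$ are adjacent if and only if $a\in N(u,A)$. We denote the degree of $u\in A^*$ in $H$ by $j_u$.
\end{definition}

\begin{definition}[Admissible rates]
Numbers $r_u\in[0,2]$, $u\in A^*$, are \emph{admissible rates} for $H$ if, whenever $j_u\geq1$,
\[r_u<1\qquad\text{and}\qquad r_u\cdot\frac{j_u-1}{j_u}\leq\frac{1-\eta}{k}.\]
For $j_u\geq1$, the \emph{speed} of each edge incident to $u$ is $\theta_u:=\frac{r_u}{j_u(1-r_u)}$.
\end{definition}

Note that
\begin{equation}\label{EqSpeed}
\frac{j_u\theta_u}{1+j_u\theta_u}=r_u,\qquad\text{and that $j_u\geq2$ implies $r_u\leq\tfrac23$ and $\theta_u\leq1$.}
\end{equation}

\begin{definition}[Run]
A \emph{run} with \emph{root} $b\in A$ is the following continuous time Markov process on exchanges. It starts at $(R,X)=(\{b\},\emptyset)$. An edge $\{a,u\}$ of $H$ is \emph{active} while $a\in R$ and $u\notin X$. Every active edge \emph{fires} according to an independent Poisson clock whose intensity is its speed. When $\{a,u\}$ fires, $u$ is added to $X$ and $N(u,A)$ is added to $R$. The run \emph{stops} at an independent exponential time of mean $1$.
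\end{definition}

Given \emph{root masses} $\sigma\in[0,1]^A$, we equip the runs with the measure $\mu:=\sum_{b\in A}\sigma_b\Pr_b$, where $\Pr_b$ is the law of a run with root $b$. Unless a time is specified, $(R,X)$ is the final state of a run.

\begin{lemma}\label{LemRates}
There is a constant $L=L(k,\eta)$ such that for every comparison graph and all admissible rates, the root masses can be chosen with the following properties.
\begin{enumerate}
\item $\mu(a\in R)=1$ for all $a\in A$, and $\mu(u\in X)=r_u$ for all $u\in A^*$ with $j_u\geq1$.
\item For adjacent $a$ and $u$, the runs in which $a$ enters $R$ through the insertion of $u$ have mass at most $\frac1k$.
\item If $a$ has $i$ neighbors of degree $1$ in $H$, then $\sigma_a\geq\frac ik$.
\item $\mu(a\in R\text{ and }|R|+|X|>L)\leq\eta$ for all $a\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $A\neq\emptyset$. First, let $\sigma$ be arbitrary and let $0<\kappa\leq1$. Let $T_x$ be the time at which a vertex $x$ of $H$ enters $R$ or $X$ if the run is never stopped, and define
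\[m_\kappa(x):=\sum_{b\in A}\sigma_b\int_0^\infty e^{-\kappa t}\,{\Pr}_b[T_x\leq t]\,dt=\frac1\kappa\sum_{b\in A}\sigma_b\,\mathbb{E}_b\big[e^{-\kappa T_x}\big].\]
Then $m_1(x)$ is the mass of the runs whose final state contains $x$. As $u\in X$ implies $N(u,A)\subseteq R$, the indicator of an edge $\{c,u\}$ being active is $\one[c\in R]-\one[u\in X]$. Hence
\begin{equation}\label{EqBalance}
\kappa\, m_\kappa(u)=\theta_u\sum_{\{c,u\}\in E(H)}\big(m_\kappa(c)-m_\kappa(u)\big),
\end{equation}
and all summands are non-negative. Moreover, $\kappa\, m_\kappa(a)=\sigma_a+\sum_u\varphi(a,u)$, where $\varphi(a,u)$ is the contribution of the event that $a$ enters through the insertion of its neighbor $u$. This event requires the firing of an edge at $u$ that is not incident to $a$. Therefore,
\[\varphi(a,u)\leq\kappa\, m_\kappa(u)-\theta_u\big(m_\kappa(a)-m_\kappa(u)\big).\]
Let $a\in A$ attain $M_\kappa:=\max_{c\in A}m_\kappa(c)$. By \eqref{EqBalance}, we have $m_\kappa(u)\leq\frac{j_u\theta_u}{\kappa+j_u\theta_u}M_\kappa$, so
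\begin{equation}\label{EqEntry}
\varphi(a,u)\leq\frac{(j_u-1)\theta_u\kappa}{\kappa+j_u\theta_u}M_\kappa\leq\frac{(j_u-1)\theta_u}{1+j_u\theta_u}M_\kappa=r_u\frac{j_u-1}{j_u}M_\kappa\leq\frac{1-\eta}{k}M_\kappa.
\end{equation}
Summing over the at most $k$ neighbors of $a$ yields
\begin{equation}\label{EqMax}
(\kappa-1+\eta)\,M_\kappa\leq\sigma_a.
\end{equation}

By Brouwer's fixed point theorem, we can choose $\sigma\in[0,1]^A$ such that
\[\sigma_a=\max\Big\{0,\;1-\sum_{b\neq a}\sigma_b\,{\Pr}_b[a\in R]\Big\}\qquad\text{for all }a\in A.\]
Then $m_1(a)\geq1$ for all $a$, with equality if $\sigma_a>0$. By \eqref{EqMax} for $\kappa=1$, a vertex attaining $M_1$ has positive root mass. Thus $m_1(a)=1$ for all $a\in A$, and \eqref{EqBalance} and \eqref{EqSpeed} give $m_1(u)=r_u$. This proves (i). Every $a\in A$ now attains $M_1$, so \eqref{EqEntry} proves (ii). Since $\sigma_a=1-\sum_u\varphi(a,u)$ and $\varphi(a,u)=0$ for $j_u=1$, we also get (iii).

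For (iv), apply \eqref{EqMax} with $\kappa=1-\frac\eta2$ to obtain $M_\kappa\leq\frac2\eta$. The runs with $a\in R$ that last longer than $T$ thus have mass at most $e^{-\eta T/2}\cdot\frac2\eta$. Fix $T=T(\eta)$ such that this is at most $\frac\eta2$.

Call two vertices of $A$ linked if they have a common neighbor in $H$, and measure distances in the resulting graph, which has maximum degree at most $k^2$. Suppose that a run reaches distance $\ell$ from its root by time $T$. Then there is a chain of $\ell$ firings that starts at the root, in which each firing activates the next edge. All of these edges have speed at most $1$ by \eqref{EqSpeed}. There are at most $k^{2\ell}$ such chains, and each is completed by time $T$ with probability at most $T^\ell/\ell!$. At most $k^{2i}$ roots have distance $i$ from $a$. Hence the runs with $a\in R$ that last at most $T$ and reach distance $\ell$ have mass at most
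\[\sum_{i\geq0}k^{2i}\cdot\frac{(k^2T)^{\max\{i,\ell\}}}{(\max\{i,\ell\})!}.\]
This tends to $0$ as $\ell\to\infty$, so it is at most $\frac\eta2$ for some $\ell=\ell(k,\eta)$. A run that does not reach distance $\ell$ has size at most $L:=(k+1)k^{2\ell}$.
\end{proof}

From now on, we use these root masses. For each $u\in A^*$ with $j_u=0$, we add the exchange $(\emptyset,\{u\})$ to $\mu$ with mass $r_u$. Then $\mu(u\in X)=r_u$ holds for all $u\in A^*$, and the total mass of $\mu$ is at most $3n$.

\begin{definition}[Drift]
The \emph{drift} of a function $g$ at $A$ is $\drift(g):=\int\Delta g(R,X)\,d\mu$.
\end{definition}

The following estimate will be needed in Section~\ref{SecThree}. For an edge of speed $\theta>0$, we call $\frac{\theta}{1+\theta}$ its \emph{chance}.

\begin{lemma}\label{LemChance}
Let $F$ be a set of edges of $H$ of positive speed. From any state of a run that has not yet stopped, the probability that no edge of $F$ is active in the final state is at least the product of the chances of the edges in $F$.
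\end{lemma}
\begin{proof}
Before the run stops, let $Y$ be the product of the chances of the edges $\{a,u\}\in F$ with $u\notin X$. When it stops, set $Y:=1$ if no edge of $F$ is active, and $Y:=0$ otherwise. Then $Y$ can only decrease if the run stops while some edge of $F$, of speed $\theta$ say, is active. This causes an expected loss of $Y$ per unit of time. The firing of that edge causes an expected gain of at least $\theta\cdot(\frac{1+\theta}{\theta}-1)\cdot Y=Y$ per unit of time. So $Y$ is a bounded submartingale, and the claim follows.
\end{proof}

\section{Passing the Threshold}\label{SecAlgo}
\subsection{The Algorithm ListImp}
Algorithm~\ref{AlgList} receives a family $\mathcal{G}$ of polynomially many test functions, where $g\in\mathcal{G}$ stands for the constraint $\overline g\leq0$. Let $\Lambda:=n/\eta^2$, and let $p$ be a polynomially bounded integer with
\[p\geq\frac{3n\,(1+\Lambda|\mathcal{G}|k^2)}{\eta}.\]
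The potential of a list $(A_1,\dots,A_p)$ is
\[\Phi:=\overline w-\Lambda\sum_{g\in\mathcal{G}}\max\{0,\overline g\}^2.\]

\begin{algorithm}[h]
\DontPrintSemicolon
\KwIn{$G$, $w$, test functions $\mathcal{G}$, and a list $(A_1,\dots,A_p)$ of independent sets with $\overline g\leq0$ for all $g\in\mathcal{G}$}
\KwOut{an independent set}
\While{an exchange $(R,X)$ of size at most $L$ for some $A_i$ increases $\Phi$ by at least $p^{-2}$}{$A_i\gets(A_i\setminus R)\cup X$\;}
\Return a member of the list of maximum weight\;
\caption{ListImp}\label{AlgList}
\end{algorithm}

We have $0\leq\Phi\leq n$ at all times. So there are at most $np^2$ iterations, and each takes polynomial time because $L$ is a constant. Furthermore, $\Phi\geq0$ and $\overline w\leq n$ imply
\begin{equation}\label{EqFeasible}
\overline g\leq\eta\qquad\text{for all }g\in\mathcal{G}.
\end{equation}
In what follows, all averages refer to the final list. Rates and runs only occur in the analysis.

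\begin{lemma}\label{LemMaster}
Let $0<\rho\leq1$. Suppose that a comparison graph and admissible rates are chosen for each member of the final list such that
\begin{enumerate}
\item $\overline{r_u}=(1-\eta)\rho$ for every $u\in A^*$, and
\item $\overline{\drift(g)}\leq-2k^2\eta$ for every $g\in\mathcal{G}$ with $\overline g>0$.
\end{enumerate}
Then ListImp returns a solution of weight at least $(\rho-3\eta)\cdot w(A^*)$.
\end{lemma}
\begin{proof}
Put $\lambda_g:=2\Lambda\max\{0,\overline g\}$. For real $y$ and $z$, we have
\[\max\{0,y+z\}^2\leq\max\{0,y\}^2+2z\max\{0,y\}+z^2.\]
Hence an exchange increases $\Phi$ by at least $\frac1p(\Delta w-\sum_g\lambda_g\Delta g)-\Lambda|\mathcal{G}|k^2p^{-2}$. At termination, every exchange of size at most $L$ therefore satisfies
\begin{equation}\label{EqLocalOpt}
\Delta w-\sum_{g\in\mathcal{G}}\lambda_g\Delta g\leq\frac{1+\Lambda|\mathcal{G}|k^2}{p}\leq\frac{\eta}{3n}.
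\end{equation}

For a member $A$, let $\mu'$ be the restriction of its measure $\mu$ to exchanges of size at most $L$. By Lemma~\ref{LemRates}(iv), at most $\eta$ of the mass of each event $a\in R$ is lost. The same is true for each event $u\in X$: if $j_u\geq1$, this event forces a fixed neighbor of $u$ into $R$, and if $j_u=0$, nothing is lost. Consequently,
\[\int\Delta w\,d\mu'\geq\sum_{u\in A^*}(r_u-\eta)w(u)-w(A).\]
A test function $g$ at $v$ can only change if $R$ meets $N(v,A)$ or $X$ meets $N(v,A^*)$. These are at most $2k$ events of the above kind, so $\int\Delta g\,d\mu'\leq\drift(g)+2k^2\eta$.

Now integrate \eqref{EqLocalOpt} with respect to $\mu'$ and average over the list. By assumption (ii), the average of $\lambda_g\int\Delta g\,d\mu'$ is non-positive for each $g$. We obtain
\[\big((1-\eta)\rho-\eta\big)\,w(A^*)-\overline w\leq\eta\leq\eta\, w(A^*).\]
The claim follows because the output has weight at least $\overline w$.
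\end{proof}

\subsection{Analysis of the Performance Ratio}
We now prove Theorem~\ref{TheoMain}. Let $\delta:=0.00021$ and $\beta:=0.0028$. For $v\in V$, define
\[\deg_v(A):=|N(v,A)|\qquad\text{and}\qquad h_v(A):=\one[\deg_v(A)\neq2].\]
We run ListImp with the test functions
\[\deg_v-(2+\delta+2k^2\eta)\qquad\text{and}\qquad\beta-h_v\qquad(v\in V),\]
starting from a list of empty sets. For each member $A$ of the final list, we use the comparison graph without parallel edges, so that $j_u=\deg_u(A)$.

For $q\in[0,1]$, let
\[f_q(0):=2+\tfrac{11}{8}q,\qquad f_q(1):=2+\tfrac34q,\qquad f_q(j):=\tfrac{j}{j-1}\quad(j\geq2).\]

\begin{lemma}\label{LemAtten}
For each $u\in A^*$, there is $q_u\in[0,1]$ with $\overline{f_{q_u}(\deg_u)}=2+\delta$.
\end{lemma}
\begin{proof}
We have $f_0\leq2$. On the other hand,
\[f_1(j)\geq2-\tfrac58(j-2)+\tfrac18\one[j\neq2].\]
Indeed, equality holds for $j\leq3$, and the right hand side is less than $1$ for $j\geq4$. By \eqref{EqFeasible} and $\beta>13\delta$, we get $\overline{f_1(\deg_u)}\geq2-\frac58\delta+\frac18\beta-O(\eta)\geq2+\delta$. The claim follows by continuity in $q$.
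\end{proof}

For each member $A$, we choose the rates $r_u:=\frac{1-\eta}{k}f_{q_u}(\deg_u(A))$. They satisfy $r_u\leq\frac{27}{8k}$, and even $r_u\leq\frac{11}{4k}<1$ if $j_u\geq1$. They are admissible, and assumption (i) of Lemma~\ref{LemMaster} holds for $\rho:=\frac{2+\delta}{k}$. The next lemma is the core of the analysis.

\begin{lemma}\label{LemNoise}
If $\deg_v(A)=2$, then $\drift(h_v)\geq\frac1{102}$ at $A$. Otherwise, $\drift(h_v)\geq-\frac{27}{8}$.
\end{lemma}
\begin{proof}
If $\deg_v(A)\leq1$, an exchange can only decrease $h_v$ by inserting a vertex of $N(v,A^*)$. Such exchanges have mass at most $k\cdot\frac{27}{8k}$. If $\deg_v(A)=j\geq3$, it has to remove at least $j-2$ vertices of $N(v,A)$. By Lemma~\ref{LemRates}(i), such exchanges have mass at most $\frac{j}{j-2}\leq3$.

Now let $N(v,A)=\{a,a'\}$. During a run, consider
\[Z:=|X\cap N(v,A^*)|-|R\cap\{a,a'\}|.\]
We have to show that the runs ending with $Z\neq0$ have mass at least $\frac1{102}$. Call a run \emph{quiet} if $Z=0$ at all times.

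We first show that the runs that are not quiet have mass at least $\frac13$. In a quiet run, neither $a$ nor $a'$ is the root. Each of them can only enter $R$ through the insertion of a vertex of $N(v,A^*)$, and they cannot enter simultaneously. Let $i$ be the number of vertices in $N(v,A^*)$ that are adjacent in $H$ to exactly one of $a$ and $a'$. Let $Q$ be the integral of $|R\cap\{a,a'\}|$ over the quiet runs. There are at most $i+2(k-i)$ edges between $\{a,a'\}$ and $N(v,A^*)$, so Lemma~\ref{LemRates}(ii) gives $Q\leq\frac{2k-i}{k}$. The first of $a$ and $a'$ to enter must do so through one of the $i$ vertices, so we also have $Q\leq\frac{2i}{k}$. Hence $Q\leq\frac43$. The integral over all runs equals $2$ and the integrand is at most $2$. So the remaining runs have mass at least $\frac13$.

Consider such a run at the first moment at which $Z\neq0$. If $Z<0$, then $Z$ stays negative until another vertex of $N(v,A^*)$ is inserted. The edges incident to these vertices have total speed
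\[\sum_{u\in N(v,A^*):\,j_u\geq1}\frac{r_u}{1-r_u}\leq\frac{11k}{4k-11}\leq33.\]
If $Z>0$, then $Z$ stays positive until $a$ or $a'$ enters $R$. For a neighbor $u$ of $a$, the edges at $u$ whose firing can make $a$ enter have total speed $(j_u-1)\theta_u$. This is $0$ if $j_u=1$, and at most $\frac{1}{k(1-r_u)}\leq\frac3k$ otherwise. So the edges that can make $a$ or $a'$ enter have total speed at most $6$.

In both cases, the strong Markov property shows that with probability at least $\frac1{34}$, the run stops before any of these edges fires. Thus $\mu(Z\neq0)\geq\frac13\cdot\frac1{34}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoMain}]
It remains to check assumption (ii) of Lemma~\ref{LemMaster}. By Lemma~\ref{LemRates}(i),
\[\overline{\drift(\deg_v)}=\sum_{u\in N(v,A^*)}\overline{r_u}-\overline{\deg_v}\leq2+\delta-\overline{\deg_v}.\]
This is less than $-2k^2\eta$ if the first constraint at $v$ is violated. If the second one is violated, then $\overline{h_v}<\beta$, and Lemma~\ref{LemNoise} yields
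\[\overline{\drift(h_v)}\geq\frac{1-\beta}{102}-\frac{27}{8}\beta>0.0003\geq2k^2\eta.\]
So ListImp returns a solution of weight at least $(\frac{2.00021}{k}-3\eta)\,w(A^*)\geq\frac{2.0002}{k}\,w(A^*)$.
\end{proof}

\section{A better guarantee for weighted $3$-Set Packing}\label{SecThree}
Let $k=3$. By adding private elements, we may assume that every given set is a triple. We also add the singleton $\{x\}$ with weight $0$ for every element $x$. Let $G$ be the conflict graph of all of these sets. We can choose $A^*$ to be a partition of the ground set, and we denote the set of $A^*$ that contains $x$ by $u_x$.

For a set $e$ and a packing $A$, let $\cov_e(A)$ be the number of elements of $e$ that $A$ covers. For a triple $e$, let $h_e:=\one[\cov_e=3]$. In this section, we put
\[\delta:=0.0189,\qquad\beta:=0.076,\qquad\rho:=\frac{2+\delta}{3}.\]
We run ListImp with the test functions $\pm(\cov_{\{x\}}-\rho)-20\eta$ for all elements $x$, and $\beta-h_e$ for all given triples $e$. We choose $p$ such that $\rho p$ is an integer. Initially, $\rho p$ members consist of all singletons and the others are empty. This list satisfies all constraints.

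For a triple $e$, let $b_j(e)$ be the fraction of members of the final list with $\cov_e=j$. By \eqref{EqFeasible}, we have $\overline{\cov_e}=2+\delta+O(\eta)$. Therefore,
\begin{equation}\label{EqFreq}
b_1(e)+2b_0(e)=b_3(e)-\delta+O(\eta)\qquad\text{and}\qquad b_3(e)\geq\beta-\eta.
\end{equation}

The comparison graph of a member $A$ has one edge for each covered element $x$. It joins the set $a_x\in A$ containing $x$ to $u_x$. Thus $j_u=\cov_u(A)$. The element $x$ becomes uncovered by a run if and only if its edge is active in the final state.

A singleton in $A^*$ always receives the rate $(1-\eta)\rho$. A triple $u\in A^*$ receives $1-\eta$ times
\[\frac{2+2q_u}{3},\quad\frac{2+q_u}{3},\quad\frac23,\quad\frac12\qquad\text{for }j_u=0,1,2,3,\qquad\text{where }q_u:=\frac{\delta+b_3(u)/2}{b_1(u)+2b_0(u)}.\]
By \eqref{EqFreq} and $\beta>4\delta$, we have $\frac12\leq q_u\leq1$. So the rates are admissible. The choice of $q_u$ ensures $\overline{r_u}=(1-\eta)\rho$.

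\begin{definition}[Type]
The \emph{type} of an element $x$ with respect to $A$ is $t_x:=2-\cov_{u_x}(A)$ if $u_x$ is a triple, and $t_x:=0$ otherwise. For a triple $e$, we put $t(e):=\sum_{x\in e}t_x$.
\end{definition}

Note that $\overline{t_x}\geq-\delta-O(\eta)$. Up to $O(\eta)$, the following lower bounds hold whenever $j_{u_x}\geq1$.
\[\begin{array}{l|ccc}
t_x&-1&0&1\\\hline
\text{rate of }u_x&1/2&2/3&5/6\\
\text{speed of the edges at }u_x&1/3&1&5\\
\text{their chance, denoted by }\pi(t_x)&1/4&1/2&5/6
\end{array}\]

\begin{lemma}\label{LemUp}
If $e$ is a triple with $\cov_e(A)=2$, then $36\cdot\drift(h_e)\geq5+2t(e)-O(\eta)$ at $A$.
\end{lemma}
\begin{proof}
Let $e=\{x,y,z\}$, where $z$ is the uncovered element. Put $D:=36\cdot\drift(h_e)$. The drift is the mass of the exchanges with $u_z\in X$ in which the edges of $x$ and $y$ are not active. We call these exchanges \emph{successful}. We omit the $O(\eta)$ terms.

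If $j_{u_z}=0$, then $(\emptyset,\{u_z\})$ is successful and has mass at least $\frac23$. As $t(e)\leq4$, this suffices. Otherwise, $t_z\in\{0,1\}$. Let $P:=\pi(t_x)\pi(t_y)$. Applying Lemma~\ref{LemChance} at the moment when $u_z$ is inserted gives $D\geq24P$ if $t_z=0$, and $D\geq30P$ if $t_z=1$. The values are as follows.
\[\begin{array}{c|cccccc}
(t_x,t_y)&(-1,-1)&(-1,0)&(-1,1)&(0,0)&(0,1)&(1,1)\\\hline
24P&3/2&3&5&6&10&50/3\\
30P&15/8&15/4&25/4&15/2&25/2&125/6
\end{array}\]
This proves the claim unless $t_z=1$ and one of $x$ and $y$, say $x$, has type $-1$. In that case, we need to show $D\geq5+2t_y$. The set $u_z$ then has a single incident edge, of speed at least $5$. Let $c\in A$ be its other endpoint.

\emph{Case 1: $c\notin\{a_x,a_y\}$.} By Lemma~\ref{LemRates}(iii), we have $\sigma_c\geq\frac13$. While $R=\{c\}$, the edges whose firing can enlarge $R$ have total speed at most $2$. So a run with root $c$ inserts $u_z$ while $R=\{c\}$ with probability at least $\frac58$. It then stops before $R$ grows with probability at least $\frac13$, in which case it is successful. If $R$ does grow, the run is still successful with probability at least $P$. All other runs that insert $u_z$ are successful with probability at least $P$ as well. Hence
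\[D\geq30P+36\cdot\tfrac13\cdot\tfrac58\cdot\tfrac13\,(1-P)=\tfrac52+\tfrac{55}{2}P.\]
For $t_y=-1,0,1$, we have $P=\frac1{16},\frac18,\frac5{24}$, and this bound exceeds $3$, $5$ and $7$, respectively.

\emph{Case 2: $c=a_x$.} At the moment when $u_x$ is inserted, apply Lemma~\ref{LemChance} to the edge $\{c,u_z\}$ and the edge of $y$. Since $c\in R$, the run is successful if neither edge is active at the end. Thus $D\geq36\cdot\frac12\cdot\frac56\cdot\pi(t_y)=15\pi(t_y)\geq5+2t_y$.

\emph{Case 3: $c=a_y\neq a_x$.} If $t_y=-1$, we swap $x$ and $y$ and use Case~2. If $t_y=0$, the argument of Case~2, applied when $u_y$ is inserted, gives $D\geq36\cdot\frac23\cdot\frac56\cdot\frac14=5$.

Finally, let $t_y=1$. If $u_y=u_z$, then only the edge of $x$ matters once $u_z$ is inserted, and $D\geq36\cdot\frac56\cdot\frac14>7$. Otherwise, $c$ has two neighbors of degree $1$, so $\sigma_c\geq\frac23$. The edges from $c$ to $u_y$ and $u_z$ have speed at least $5$. The third edge at $c$ has speed at most $1$ if its firing can enlarge $R$. A run with root $c$ is successful if it inserts $u_y$ and $u_z$ and then stops while $R=\{c\}$. Therefore,
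\[D\geq36\cdot\tfrac23\cdot\tfrac{10}{12}\cdot\tfrac57\cdot\tfrac12=\tfrac{50}{7}>7.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoThree}]
We check assumption (ii) of Lemma~\ref{LemMaster}, where now $2k^2\eta=18\eta$. For an element $x$, Lemma~\ref{LemRates}(i) gives
\[\overline{\drift(\cov_{\{x\}})}=(1-\eta)\rho-\overline{\cov_{\{x\}}}.\]
So a violated test function of $x$ has average drift at most $-19\eta$.

Next, let $e$ be a triple with $b_3(e)<\beta$. We claim that at every member $A$,
\[36\cdot\drift(h_e)\geq2t(e)-O(\eta)+\begin{cases}-12&\text{if }\cov_e(A)=0,\\-10&\text{if }\cov_e(A)=1,\\5&\text{if }\cov_e(A)=2,\\-48&\text{if }\cov_e(A)=3.\end{cases}\]
In the first two cases, the drift is non-negative, uncovered elements have type at most $2$, and covered ones have type at most $1$. The third case is Lemma~\ref{LemUp}. In the last case, each $x\in e$ becomes uncovered in runs of total mass $1-r_{u_x}$, and $36(1-r_{u_x})\leq16-2t_x+O(\eta)$ holds for each of the three possible types.

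We average over the list and write $b_j$ for $b_j(e)$. By \eqref{EqFreq}, we have $b_2\geq1-2b_3+\delta-O(\eta)$ and $10b_1+12b_0\leq10(b_3-\delta)+O(\eta)$. Hence
\begin{align*}
36\cdot\overline{\drift(h_e)}&\geq-6\delta+5(1-2b_3+\delta)-10(b_3-\delta)-48b_3-O(\eta)\\
&=5+9\delta-68b_3-O(\eta)\\
&\geq5.1701-5.168-O(\eta).
\end{align*}
For small $\eta$, this implies $\overline{\drift(h_e)}\geq18\eta$, as required. By Lemma~\ref{LemMaster}, ListImp returns a packing of weight at least $(\frac{2.0189}{3}-3\eta)\,w(A^*)$. Discarding the added singletons does not change its weight. As $\frac{3}{2.0189}<1.486$, the theorem follows.
\end{proof}

\section{Conclusion}\label{SecConcl}
The ratio $\frac{d-1}{2}$ limits local search on a single solution with respect to a power of the weights. We have shown that for every $d\geq4$, improvements of constant size pass it once they act on a list of solutions with a suitable potential. The list is long and the constant $L$ is large, and we have made no attempt to optimize the running time.

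It remains open whether weighted $k$-Set Packing admits the ratio $\frac{k+1}{3}+\epsilon$ for all $k$, and in particular $\frac43+\epsilon$ for $k=3$. Our analysis leaves one resource unused. A vertex of $A$ with a neighbor of degree $1$ in the comparison graph could support higher rates for its other neighbors. Exploiting this seems to require a comparison of weights, which the present argument avoids entirely.

\begin{thebibliography}{99}
\bibitem{AGM} M.~Adamczyk, F.~Grandoni and J.~Mukherjee. Improved approximation algorithms for stochastic matching. In \emph{ESA}, 2015.
\bibitem{Berman} P.~Berman. A $d/2$ approximation for maximum weight independent set in $d$-claw free graphs. In \emph{SWAT}, 2000.
\bibitem{Cygan} M.~Cygan. Improved approximation for 3-dimensional matching via bounded pathwidth local search. In \emph{FOCS}, 2013.
\bibitem{FY} M.~F\"urer and H.~Yu. Approximating the $k$-set packing problem by local improvements. In \emph{ISCO}, 2014.
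\bibitem{HM} M.~Hajiaghayi and D.~Mittal. Settling the approximability of $k$-set packing, $k$-dimensional matching, and $k$-matroid intersection. arXiv:2612.07662, 2026.
\bibitem{Hu} M.~Hu, J.~Ma, J.~Wu, A.~Zhang and Y.~Chen. Almost tight bound for weighted $k$-set packing. arXiv:2612.06893, 2026.
\bibitem{HS} C.~A.~J.~Hurkens and A.~Schrijver. On the size of systems of sets every $t$ of which have an SDR, with an application to the worst-case ratio of heuristics for packing problems. \emph{SIAM J. Discrete Math.}, 2(1):68--72, 1989.
\bibitem{LM} E.~Lee and P.~Manurangsi. Hardness of approximating bounded-degree Max 2-CSP and independent set on $k$-claw-free graphs. In \emph{ITCS}, 2024.
\bibitem{Minty} G.~J.~Minty. On maximal independent sets of vertices in claw-free graphs. \emph{J. Combin. Theory Ser. B}, 28(3):284--304, 1980.
\bibitem{MZ} D.~Minzer and K.~Z.~Zheng. Near optimal alphabet-soundness tradeoff PCPs. In \emph{STOC}, 2024.
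\bibitem{NT} D.~Nakamura and A.~Tamura. A revision of Minty's algorithm for finding a maximum weight stable set of a claw-free graph. \emph{J. Oper. Res. Soc. Japan}, 44(2):194--204, 2001.
\bibitem{N21} M.~Neuwohner. An improved approximation algorithm for the maximum weight independent set problem in $d$-claw free graphs. In \emph{STACS}, 2021.
\bibitem{Limits} M.~Neuwohner. The limits of local search for the maximum weight independent set problem in $d$-claw free graphs. arXiv preprint, June 2021.
\bibitem{N23} M.~Neuwohner. Passing the limits of pure local search for weighted $k$-set packing. In \emph{SODA}, 2023.
\bibitem{Rich} D.~Richardson. Random growth in a tessellation. \emph{Proc. Cambridge Philos. Soc.}, 74:515--528, 1973.
\bibitem{ST} N.~Singer and T.~Thiery. Submodular maximization over many matroids via ordered local search. arXiv:2607.00843, 2026.
\bibitem{TZ} M.~Taziki and R.~Zenklusen. Improved approximation for weighted $k$-set packing via a simple two-phase approach. arXiv:2611.20724, 2026.
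\bibitem{TW} T.~Thiery and J.~Ward. An improved approximation for maximum weighted $k$-set packing. In \emph{SODA}, 2023.
\bibitem{TX} W.~Tong and Y.~Xu. Breaking the $\sqrt3$ barrier for maximum weighted 3-set packing. arXiv:2610.10036, 2026.
\bibitem{WYY} C.~Wang, D.~Yu and W.~Yu. A $(3/2+\varepsilon)$-approximation for weighted 3-set packing. arXiv:2611.28541, 2026.
\end{thebibliography}
\end{document}
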